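\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness and Stability of Travelling Waves]{Uniqueness and Stability of Paraboloidal Travelling Waves of the Allen--Cahn Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balanced Allen--Cahn equation has a monotone, rotationally symmetric travelling wave of every positive speed in every dimension at least two. We show that this wave is unique up to translation, and that it is asymptotically stable under a sharp condition at infinity. Every travelling wave of the same speed that approaches it at infinity, at whatever rate, is one of its translates.
\end{abstract}

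\maketitle

\section{Introduction}

We study the Allen--Cahn equation on $\R^{n+1}$, $n\ge1$, in a frame that moves upwards with speed $c>0$,
\begin{equation}\label{ac}\tag{AC}
\dot u=Lu+f(u),\qquad L:=\Delta+c\,\partial_y .
\end{equation}
Points are written $X=(x,y)\in\R^n\times\R$, and $r=|x|$. The function $f$ is smooth, bistable and balanced: its zeros are $-1<u_*<1$, $f'(\pm1)<0$, and $\int_{-1}^1f=0$. The model is $f(u)=u-u^3$. Let $q$ be the increasing solution of $q''+f(q)=0$ with $q(\pm\infty)=\pm1$, centred so that $\int sq'(s)^2\,ds=0$.

A \emph{wave} is a stationary solution $V:\R^{n+1}\to[-1,1]$ of \eqref{ac}. Chen, Guo, Hamel, Ninomiya and Roquejoffre \cite{CGHNR} discovered that for every $c>0$ there is a wave with
\begin{equation}\label{class}
V=V(r,y),\qquad V_r\le0<V_y,\qquad \lim_{y\to\pm\infty}V(x,y)=\pm1 .
\end{equation}
Its interface resembles a paraboloid if $n\ge2$ and a hyperbolic cosine if $n=1$. We fix one such wave $U$, see Theorem \ref{existence}, and write $U^s(x,y)=U(x,y+s)$. Our results say that $U$ is unique and stable.

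\begin{theorem}\label{unique}
Let $n\ge1$, $c>0$, and let $V$ be a wave. Assume that either
\begin{enumerate}
\item[(i)] $V$ satisfies \eqref{class}, or
\item[(ii)] $V(X)-U(X)\to0$ as $|X|\to\infty$.
\end{enumerate}
Then $V=U^s$ for some $s\in\R$.

For $n\ge2$, condition \textup{(ii)} is equivalent to $V-q(d_\Pi)\to0$ at infinity, where $d_\Pi$ is the signed distance to the paraboloid $\Pi=\{2(n-1)y=c|x|^2\}$, positive above $\Pi$.
\end{theorem}

\begin{theorem}\label{stable}
Let $p=\frac12$ if $n\ge2$ and $p=1$ if $n=1$. Let $u_0:\R^{n+1}\to[-1,1]$ be continuous with
\begin{equation}\label{hyp}
\lim_{|X|\to\infty}(1+y_+)^p\,\big(u_0(X)-U(X)\big)=0 .
\end{equation}
Then the bounded solution of \eqref{ac} with initial value $u_0$ converges to $U$ uniformly on $\R^{n+1}$ as $t\to\infty$.
\end{theorem}

Condition (ii) involves no symmetry, no monotonicity and no rate. In Theorem \ref{stable}, the perturbation need not be small or symmetric. The weight is the reciprocal of the size of a vertical translation. Indeed, $(1+y_+)^p(U^s-U)$ is bounded by Lemma \ref{Uy}, so the theorem fails if the expression in \eqref{hyp} is only assumed to be bounded.

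Together with Gui's symmetry theorem, quoted as Theorem \ref{gui}, Theorem \ref{unique} completes the classification of monotone waves in the plane.

\begin{corollary}
If $n=1$, every wave with $V_y>0$ and $V(x,\pm\infty)=\pm1$ is a translate of $U$.
\end{corollary}

Our proof is built on the idea by which Clutterbuck, Schn\"urer and Schulze \cite{CSS} showed that the bowl soliton of mean curvature flow is stable. They trap the flow between ``winglike'' barriers, which exist only in an exterior region and are asymptotic to $\epsilon$-shifts of the soliton. Deviations larger than $2\epsilon$ are then confined to a fixed compact set, where the strong maximum principle, applied to a limit flow, removes them. We construct diffuse barriers of this kind from $U$ itself, with an additive correction in the manner of Fife and McLeod \cite{FM}.

The argument controls $u-U$ from above and from below separately, and this leads to uniqueness. For a rotationally symmetric wave $V$ as in Theorem \ref{unique}, we show that the positive or the negative part of $V-U$ decays exponentially in $y$. Here we use a form of the three-interval argument, compare \cite{Simon}. One-sided stability then implies that $V$ and $U$ are ordered. To obtain symmetry under condition (ii), we show that the angular derivatives of $V$ tend to zero, by comparing $V$ with its mirror images in the spirit of Kruzhkov's gradient estimate \cite{Kruzhkov}. This makes the method of moving planes \cite{GNN} applicable; for the bowl soliton, that method was used in \cite{MSS}.

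For unbalanced $f$, curved waves have asymptotically conical or pyramidal interfaces, and there is a well developed theory of their uniqueness and stability, see \cite{HMR,NT,T1}. The balanced case is different: planar fronts stand still, and $U_y$ tends to zero along the interface. Existence and the leading order shape of the interface are due to \cite{CGHNR}, and Gui \cite{Gui} proved that monotone waves in the plane are even. Taniguchi gave another construction of rotationally symmetric waves \cite{T3} and found monotone waves without this symmetry in higher dimensions \cite{T2}. Del Pino, Kowalczyk and Wei \cite{DKW} constructed waves of small speed with several or non-convex interfaces, modelled on translating solitons. To our knowledge, uniqueness and asymptotic stability of the waves of \cite{CGHNR} have remained open, even for $n=1$ and $f(u)=u-u^3$.

Section \ref{sym sec} describes rotationally symmetric waves near infinity. The barriers are constructed in Section \ref{barrier sec} and give Theorem \ref{stable} in Section \ref{conv sec}. Theorem \ref{unique} is proved in Sections \ref{unique sec} and \ref{rot sec}. Appendix \ref{max sec} contains a decay estimate, and Appendix \ref{quoted sec} states the two results that we quote.

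\section{Rotationally Symmetric Waves}\label{sym sec}

Put $F(s)=-\int_{-1}^sf$ and $\alpha=\int q'^2$. Then $F>0$ on $(-1,1)$ and $q'=\sqrt{2F(q)}$. After changing $f$ outside $[-1,1]$, we may assume that $\Lambda:=\sup|f'|<\infty$ and that
$$f'(s)\le-\mu\quad\text{for }|s|\ge1-2\delta,$$
where $\mu,\delta>0$ and $|q(0)|<1-2\delta$. We call the two intervals $\{\pm s\ge1-2\delta\}$ the \emph{wells}. Zero is the lowest eigenvalue of $-\partial_s^2-f'(q)$ on $L^2(\R)$, and it is simple and isolated. Decreasing $\mu$, we may assume that this operator is at least $\mu$ on the orthogonal complement of $q'$. Finally, fix $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa<c/2,\qquad 4\kappa^2+2\kappa(n+1+c)\le\mu/2 .
\end{equation}
All derivatives of a wave are bounded, by interior estimates. We write $a\asymp b$ if $a/b$ lies between positive constants.

\begin{lemma}\label{shape}
Let $V$ be a wave satisfying \eqref{class}. Then
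\begin{equation}\label{S1}
V(X)\to-1\quad\text{as }|X|\to\infty\text{ with $y$ bounded above.}
\end{equation}
For large $y$, the equation $V(g(y),y)=q(0)$ defines a smooth function $g$. As $y\to\infty$, we have $g'\to0$ and
\begin{equation}\label{S2}
g(y)\to\infty,\qquad\sup_x\big(|V(x,y)-q(g(y)-r)|+|V_y(x,y)|\big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $v(y)=\lim_{r\to\infty}V(r,y)$ is non-decreasing and solves $v''+cv'+f(v)=0$. It runs from $-1$ to a zero $\ell$ of $f$, and $c\int v'^2=F(\ell)$. So $\ell\ne1$. If $\ell=u_*$, choose $y_k\to\infty$ and $r_k$ with $V(r_k,y_k)=(1+u_*)/2$. Then $r_k\to\infty$, and a subsequence of $V(r_k+\cdot,y_k+\cdot)$ converges to a wave $\hat V\ge u_*$ on $\R^2$. It satisfies $\Delta\hat V=-c\hat V_y-f(\hat V)\le0$. A bounded superharmonic function on $\R^2$ is constant, but $f((1+u_*)/2)\neq0$. Hence $v\equiv-1$, and \eqref{S1} follows by monotonicity.

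Next we use a Hamiltonian identity, of the kind employed in \cite{CGHNR,Gui}. Let $P(r,y)=-\int_r^\infty V_rV_y\,dr'\ge0$, which is bounded. Multiplying the equation by $V_r$ and integrating gives
\begin{equation}\label{ham}
(\partial_y+c)P=F(V)+\tfrac12V_y^2-\tfrac12V_r^2+(n-1)\int_r^\infty\frac{V_r^2}{r'}\,dr' .
\end{equation}
Let $G(y)$ be the right-hand side at $r=0$. As $V_r/r$ is bounded, the integral in $G$ is at most $C(1-V(A,y))+C/A$ for every $A>0$. So $G(y)\to0$ as $y\to\infty$, and therefore $P(r,y)\le P(0,y)\to0$.

Let $\hat V$ be a limit of $V(r_k+\cdot,y_k+\cdot)$ with $r_k,y_k\to\infty$. Since $P\to0$, we have $\hat V_r\hat V_y=0$. Passing to the limit in \eqref{ham} in the sense of distributions gives $\hat V_r^2=\hat V_y^2+2F(\hat V)$. Hence $\hat V_y\equiv0$, and $\hat V$ is $\pm1$ or a translate of $q(-r)$. On bounded sets of $x$, $V$ tends to $1$ smoothly as $y\to\infty$. The remaining claims follow from these facts, from $V_r\le0$ and from $g'=-V_y/V_r$.
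\end{proof}

From now on, $\gamma$ denotes the function $g$ of the wave $U$. The functions $P(y):=P(0,y)$ and $G$ also refer to $U$. The \emph{interface} is the set
$$Z=\{|U|\le1-\delta\}.$$
Each set $Z\cap\{y\le Y\}$ is compact. At large heights, $|r-\gamma(y)|\le C$ on $Z$, and $U_r\le-2c_1<0$ within distance $1$ of $Z$. For large $y$, the distance from $X$ to $Z$ is at least $|r-\gamma(y)|/C-C$, so Lemma \ref{decay} gives
\begin{equation}\label{tails}
1-|U|+|\nabla U|\le Ce^{-|r-\gamma(y)|/C}.
\end{equation}

\subsection{The linearized equation}
For a bounded, uniformly continuous function $w\not\equiv0$ on $\R^{n+1}$, set $b(y)=\sup_x|w(x,y)|$. We call a height $y$ \emph{good} if
$$b(y+t)\le e^{\kappa|t|}\,b(y)\quad\text{for all }t\in\R .$$
In particular, $b>0$ at good heights.

\begin{lemma}\label{dichotomy}
Suppose that $b(y\pm1)>e^{-\kappa}b(y)$ for all good heights $y\ge Y$. Then either $b(y)\le Ce^{-\kappa y}$ for all $y\ge Y$, or every large $y$ is within distance $1$ of a good height.
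\end{lemma}

\begin{proof}
Given $y$, let $\hat y$ maximize $y'\mapsto b(y')e^{-\kappa|y-y'|}$. By the triangle inequality, $\hat y$ is good. If $\hat y\ge Y$, then $|y-\hat y|<1$, since otherwise a unit step towards $y$ would increase the function. If $\hat y<Y<y$, maximality gives $b(y')\le e^{\kappa(Y-y')}\sup b$ for $Y\le y'\le y$. Either this happens for arbitrarily large $y$, or the second alternative holds.
\end{proof}

\begin{lemma}\label{linear}
Let $w\not\equiv0$ be a bounded, smooth, rotationally symmetric solution of $Lw+aw=0$, with $a$ bounded. Let $y_k\to\infty$ be good heights such that, for every $T$, the supremum of $|a-f'(U)|$ over $\{|y-y_k|\le T\}$ tends to zero. Then, along a subsequence and for one choice of sign,
$$\frac{w(x,y_k+t)}{b(y_k)}\mp\frac{q'(\gamma(y_k)-r)}{\max q'}\to0$$
uniformly for $x\in\R^n$ and bounded $t$. In particular, $b(y_k\pm1)/b(y_k)\to1$.
\end{lemma}

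\begin{proof}
The functions $w_k=w(x,y_k+t)/b(y_k)$ are bounded by $e^{\kappa|t|}$. If $\big||x_k|-\gamma(y_k)\big|\to\infty$, then $a\le-\mu+o(1)$ on balls of any fixed radius about $(x_k,y_k)$. Applying Lemma \ref{decay} on large balls, we see that every limit of $w_k(x_k+\cdot,\cdot)$ vanishes.

In the variables $s=\gamma(y_k)-r$ and $t$, a subsequence of $w_k$ converges locally uniformly to a solution of
$$\hat w_{ss}+\hat w_{tt}+c\hat w_t+f'(q(s))\hat w=0\quad\text{on }\R^2 .$$
By Lemma \ref{decay} and interior estimates, $\hat w$ and its derivatives are $O(e^{\kappa|t|-\kappa|s|})$. Write $\hat w=A(t)q'+w^\perp$ with $w^\perp(\cdot,t)\perp q'$ in $L^2$. Then $A''+cA'=0$, so $A$ is constant because $\kappa<c$. The norm $N(t)=\|w^\perp(\cdot,t)\|_{L^2}$ satisfies $N''+cN'\ge\mu N$ wherever it is positive. Comparison with small multiples of $\cosh2\kappa t$ gives $N\equiv0$.

Thus $w_k-Aq'(\gamma(y_k)-r)\to0$ uniformly for bounded $t$. The normalization at $t=0$ gives $|A|\max q'=1$.
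\end{proof}

\subsection{Asymptotic behaviour}
By mollifying and stretching $(1+y_+)^{-p}$, we find a smooth function $\omega(y)\asymp(1+y_+)^{-p}$ with
$$0<\omega\le1,\qquad|\omega'|\le\kappa\omega,\qquad|\omega''|\le\kappa^2\omega .$$

\begin{lemma}\label{Uy}
We have $U_y\le C\omega$ on $\R^{n+1}$ and $U_y\ge\omega/C$ on $Z$. As $y\to\infty$, we have $\gamma'\asymp\omega$ and $\sup_x|U_{yy}|=o(\omega)$. If $n\ge2$, then $c\gamma\gamma'\to n-1$.
\end{lemma}

\begin{proof}
Take $w=U_y$. By Lemma \ref{linear}, Lemma \ref{dichotomy} applies. Exponential decay of $b$ would make $\gamma'=-U_y/U_r$ integrable, whereas $\gamma\to\infty$. So every large $y$ is close to a good height, and Lemma \ref{linear} yields
\begin{equation}\label{Uy eq}
U_y(x,y+t)=\gamma'(y)\big(q'(\gamma(y)-r)+o(1)\big)\quad\text{as }y\to\infty,
\end{equation}
uniformly for $x\in\R^n$ and $|t|\le1$. The factor $\gamma'(y)$ is identified by evaluating at $r=\gamma(y)$, $t=0$. Interior estimates and interpolation in $t$ give $U_{yy}=o(\gamma')$. Moreover, $P(y+t)=(\alpha+o(1))\gamma'(y)$. Integrating $P'+cP=G$, we see that
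\begin{equation}\label{G eq}
\int_{y-1}^yG\quad\text{and}\quad\int_y^{y+1}G\quad\text{are both equal to }(c\alpha+o(1))\gamma'(y).
\end{equation}

If $n\ge2$, then \eqref{S2} and \eqref{tails} give $G=(n-1+o(1))\alpha/\gamma$. Hence $c\gamma\gamma'\to n-1$ and $\gamma'\asymp y^{-1/2}$.

If $n=1$, let $m(y)=1-U(0,y)$, a decreasing function. The Harnack inequality and the gradient estimate for $1-U$ give $U_y(0,y)\le Cm(y)$. So $G\asymp m^2$, and $\gamma'\asymp m^2$ by \eqref{G eq}. By Theorem \ref{existence} and \eqref{S2}, $\gamma(2y)-\gamma(y)$ has a positive limit. Thus $y\,m(2y)^2\le C$ and $y\,m(y)^2\ge1/C$, so $\gamma'\asymp1/y$.

The bounds on $U_y$ follow from \eqref{Uy eq} at large heights. Elsewhere they hold because $U_y$ is positive and bounded and $Z\cap\{y\le Y\}$ is compact.
\end{proof}

By \eqref{S1} and \eqref{S2}, the next lemma shows that $U-q(d_\Pi)\to0$ at infinity. This proves the last sentence of Theorem \ref{unique}.

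\begin{lemma}
If $n\ge2$, then $\gamma(y)-\sqrt{2(n-1)y/c}\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{Uy} and \eqref{Uy eq}, the leading terms of $(n-1)U_r/r$ and $cU_y$ cancel, so that $U_{rr}+f(U)=o(1/\gamma)$ uniformly for $r\ge\gamma/2$. There, $\phi=U-q(\gamma-r)$ solves $\phi_{rr}+a\phi=o(1/\gamma)$, with $a-f'(q(\gamma-r))\to0$ uniformly. It vanishes at $r=\gamma$ and at infinity, and it is exponentially small at $r=\gamma/2$.

It follows that $\sup|\phi|=o(1/\gamma)$. Otherwise we could normalize $\phi$ and pass to a non-zero bounded limit around a maximum point of $|\phi|$. That limit would solve $\phi''+f'(q)\phi=0$ with $\phi(0)=0$, or it would solve $\phi''+f'(\pm1)\phi=0$ on a line, or on a half-line with zero boundary value. There is no such function. By interpolation, $\phi_r=o(1/\gamma)$ as well. So for $r\ge\gamma/2$,
$$|U_r|=q'(\gamma-r)+o(1/\gamma)=\sqrt{2F(U)}+o(1/\gamma).$$
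The region $r<\gamma/2$ contributes exponentially little to the integrals below. As $\int sq'^2=0$, we obtain $G=(n-1)\alpha/\gamma+o(\gamma^{-2})$.

Let $\Phi(s)=\int_{-1}^s\sqrt{2F}$ and $I(y)=\int_0^\infty\Phi(U)\,dr$. By \eqref{S2}, \eqref{tails} and an integration by parts,
$$I=\int_0^\infty r\,q'(\gamma-r)^2\,dr+o(1)=\alpha\gamma+o(1).$$
Lemmas \ref{Uy} and \ref{decay} give $U_y\le C\omega e^{-|r-\gamma|/C}$, and hence $I'=P+o(\gamma^{-2})$. So $\Gamma=(cI+P)/(c\alpha)$ satisfies $\Gamma=\gamma+o(1)$ and $c\Gamma\Gamma'=n-1+o(y^{-1/2})$. Integration proves the claim.
\end{proof}

\section{Winglike Barriers}\label{barrier sec}

We deform $U$ by a variable vertical shift and a small additive term.

\begin{lemma}\label{criterion}
There is a constant $C_1$ with the following property. Let $h(y,t)\ge0$ and $\sigma(y,t)\in[0,\delta]$ be smooth, with $(\partial_t-L)\sigma\ge-\mu\sigma/2$. Then $W^\pm=U(x,y\pm h)\pm\sigma$ is a supersolution $(+)$ or subsolution $(-)$ of \eqref{ac} wherever
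$$\omega(y\pm h)\,(\partial_t-L)h\ge C_1\sigma\quad\text{and}\quad(2|h_y|+h_y^2)\,|U_{yy}(x,y\pm h)|\le\mu\sigma/2 .$$
\end{lemma}

\begin{proof}
With $U$ and its derivatives evaluated at $(x,y\pm h)$,
\begin{align*}
\pm\big((\partial_t-L)W^\pm-f(W^\pm)\big)={}&U_y\,(\partial_t-L)h\pm\big(f(U)-f(U\pm\sigma)\big)\\
&+(\partial_t-L)\sigma-(2h_y\pm h_y^2)U_{yy}.
\end{align*}
The second line is at least $-\mu\sigma$. If $(x,y\pm h)\notin Z$, then $U$ and $U\pm\sigma$ lie in the same well, so the first line is at least $\mu\sigma$. Otherwise the first line is at least $(C_1/C-\Lambda)\sigma$ by Lemma \ref{Uy}, and we choose $C_1$ large.
\end{proof}

\begin{lemma}\label{wings}
Let $\beta=\mu/4$.
\begin{enumerate}
\item[(i)] For every $h_0\ge0$ there is a bounded increasing function $h(t)$, with $h(0)=h_0$, such that $U(x,y\pm h(t))\pm\delta e^{-\beta t}\omega(y)$ are super- and subsolutions on $\R^{n+1}\times[0,\infty)$.
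\item[(ii)] There is $\eta>0$ such that for all $M\ge2$, $0<\epsilon<1$ and $R\ge R_0(M)$, with $\zeta(y)=Me^{-\kappa(y-R)}$, the functions
$$W_R^\pm=U\big(x,\,y\pm(\epsilon(1-e^{-\beta t})+\zeta)\big)\pm\eta\,\omega(y)\,(\epsilon e^{-\beta t}+\zeta)$$
are super- and subsolutions on $\{y\ge R\}\times[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kappa}, both $\sigma=e^{-\beta t}\omega$ and $\sigma=\omega\zeta$ satisfy $(\partial_t-L)\sigma\ge-\mu\sigma/2$.

(i) As $p\le1$, we have $\omega(y)\le C_2(1+h)\,\omega(y\pm h)$. It therefore suffices to solve $\dot h=C_1C_2\delta e^{-\beta t}(1+h)$. All solutions of this equation are bounded.

(ii) The shift $h$ is at most $M+1$. For $y\ge R\ge2(M+1)$ we thus have $\omega(y)\le C_3\,\omega(y\pm h)$, with $C_3$ independent of $M$. Moreover,
$$(\partial_t-L)h=\beta\epsilon e^{-\beta t}+\kappa(c-\kappa)\zeta .$$
So the first inequality in Lemma \ref{criterion} holds with $\eta=\min\{\beta,\kappa c/2\}/(C_1C_3)$. The second holds for large $R$, because $2|h_y|+h_y^2\le(2\kappa+\kappa^2M)\zeta$ and $U_{yy}=o(\omega)$. Finally, $\sigma\le\delta$ for large $R$, as $\omega\to0$.
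\end{proof}

\section{Convergence to a Travelling Wave}\label{conv sec}

In this section, $u$ solves \eqref{ac} with values in $[-1,1]$ and continuous initial value $u_0$. We fix one sign and assume only that
\begin{equation}\label{one sided}
\limsup_{|X|\to\infty}\ \pm\frac{u_0-U}{\omega}\le0 .
\end{equation}
We write the proofs for the upper sign. For the lower sign, all shifts and inequalities are reversed.

Condition \eqref{one sided} also holds at time $1$. Indeed, $(u-U)_+(\cdot,1)$ is at most $e^\Lambda$ times the convolution of $(u_0-U)_+$ with the Gaussian heat kernel of $L$. As $\omega(y')\le e^{\kappa|y-y'|}\omega(y)$, dominated convergence applies. Furthermore $u_0\not\equiv1$, so $u(\cdot,1)<1$. Restarting at time $1$, we may thus assume that $\pm u_0<1$ everywhere.

\begin{lemma}\label{trapped}
There is $M\ge2$ such that
\begin{equation}\label{global}
\pm(u-U^{\pm M})\le\delta e^{-\beta t}\omega\quad\text{on }\R^{n+1}\times[0,\infty).
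\end{equation}
For every $\epsilon\in(0,1)$ there is $R$ such that $\pm(u-W_R^\pm)\le0$ for $y\ge R$ and all $t\ge0$.
\end{lemma}

\begin{proof}
Outside a compact set, $u_0\le U+\delta\omega$. On that set, $u_0\le U^{h_0}$ for large $h_0$, since $u_0<1$. Lemma \ref{wings}(i) and the comparison principle give \eqref{global} for every $M\ge\sup h$. We also require $\eta M\ge\delta$. Then \eqref{global} implies $u\le W_R^+$ on $\{y=R\}$ at all times. By \eqref{one sided}, $u_0\le U+\eta\epsilon\omega\le W_R^+(\cdot,0)$ on $\{y\ge R\}$ if $R$ is large. The comparison principle in this half-space completes the proof.
\end{proof}

The wings keep large deviations from $U$ in a compact part of the interface. We now remove them there.

\begin{lemma}\label{converge}
If \eqref{one sided} holds, then $\limsup_{t\to\infty}\sup_{\R^{n+1}}\pm(u(\cdot,t)-U)\le0$.
\end{lemma}

\begin{proof}
Let $v$ be a locally smooth limit of $u(\cdot,\cdot+t_k)$, where $t_k\to\infty$. It solves \eqref{ac} for all $t\in\R$, and $v\le U^M$. Since $U^M-U\to0$ at infinity, by \eqref{global} it suffices to prove that $v\le U$ for every such $v$.

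Fix $\epsilon\in(0,1)$. By Lemmas \ref{trapped} and \ref{Uy}, $v\le U^\epsilon+C\omega\zeta$ for $y\ge R$. By Lemma \ref{Uy} and the Harnack inequality for $U_y$, we have $U^{2\epsilon}-U^\epsilon\ge\epsilon\omega/C$ on $Z$. As $\zeta\to0$, there is $R'$ such that
\begin{equation}\label{far}
v\le U^{2\epsilon}\quad\text{on }(Z\cap\{y\ge R'\})\times\R .
\end{equation}
Choose a closed ball $\mathcal K\supset Z\cap\{y\le R'\}$ outside which $U^M-U\le\delta$.

Suppose that $s\ge2\epsilon$ and $v\le U^s$ on $\mathcal K\times\R$. A point where $v>U^s$ lies outside $\mathcal K\cup Z$. There $U\le U^s<v\le U+\delta$, so $U^s$ and $v$ are in the same well. Hence $(v-U^s)_+$ is a bounded subsolution of $\dot w=Lw-\mu w$ for all $t\in\R$, and so it vanishes. Thus $v\le U^s$ everywhere.

Now let $s$ be the smallest number in $[2\epsilon,M]$ with $v\le U^s$, and suppose that $s>2\epsilon$. By the previous paragraph, $\inf_{\mathcal K\times\R}(U^s-v)=0$. So a limit $\tilde v$ of time translates of $v$ touches $U^s$ from below at a point of $\mathcal K\times\{0\}$. By the strong maximum principle, $\tilde v=U^s$ for $t\le0$. But $\tilde v$ satisfies \eqref{far}, a contradiction. Therefore $v\le U^{2\epsilon}$, and we let $\epsilon\downarrow0$.
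\end{proof}

Theorem \ref{stable} follows by applying Lemma \ref{converge} with both signs.

\section{Uniqueness of Rotationally Symmetric Waves}\label{unique sec}

In view of Lemma \ref{shape}, the next result proves Theorem \ref{unique} in case (i).

\begin{lemma}\label{sym unique}
Let $V$ be a rotationally symmetric wave that satisfies \eqref{S1}, and \eqref{S2} for some function $g$. Then $V=U^s$ for some $s$.
\end{lemma}

\begin{proof}
Since $V(0,\pm\infty)=\pm1$, we may translate $V$ vertically so that $w=V-U$ vanishes at the origin. Suppose that $w\not\equiv0$. We have $Lw+aw=0$ with $a=\int_0^1f'(U+\tau w)\,d\tau$.

We claim that at all sufficiently large good heights $\hat y$ of $w$,
\begin{equation}\label{claim}
b(\hat y\pm1)>e^{-\kappa}b(\hat y),\quad\text{and $w$ has no zero in }Z\cap\{|y-\hat y|\le1\}.
\end{equation}
It suffices to verify this along a subsequence of any sequence of good heights $y_k\to\infty$. If $b(y_k)\to0$, then $w$, and hence $a-f'(U)$, tends to zero uniformly on $\{|y-y_k|\le T\}$. So \eqref{claim} follows from Lemma \ref{linear}, as $q'>0$. If $b(y_k)$ is bounded away from zero, then so is $|g(y_k)-\gamma(y_k)|$. In this case \eqref{claim} follows from \eqref{S2} for $U$ and $V$, because $w_y\to0$ uniformly and $q$ is strictly increasing.

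By Lemma \ref{dichotomy}, either $b$ decays exponentially, or $w$ has no zero in $Z\cap\{y\ge Y\}$ for some large $Y$. Consider the second case. In the $(r,y)$-half-plane, this set is a union of horizontal intervals that meet the curve $r=\gamma(y)$. It is therefore connected, and $w$ has one sign on it, say $w<0$.

Let $w>0$ at a point with $y\ge Y$. If $U>1-\delta$ there, then $U$ and $V$ are both in the upper well. Otherwise the point lies beyond the outer end of the interval. At that end $V<U=-1+\delta$, so \eqref{S2} gives $V\le-1+2\delta$ at our point, provided that $Y$ is large. In either case $a\le-\mu$. By Lemma \ref{decay}, $\sup_xw_+$ decays exponentially in $y$. If instead $w>0$ on $Z\cap\{y\ge Y\}$, the same reasoning applies to $(-w)_+$.

In all cases, $\sup_x(\pm w)_+$ decays exponentially for one choice of sign. Together with \eqref{S1}, this shows that $u_0=V$ satisfies \eqref{one sided}. As $V$ is stationary, Lemma \ref{converge} gives $\pm w\le0$. But $w(0)=0$, so $w\equiv0$ by the strong maximum principle.
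\end{proof}

\section{Rotational Symmetry}\label{rot sec}

Let $V$ be a wave with $V-U\to0$ at infinity. By interior estimates, all derivatives of $V-U$ tend to zero too. At large heights we therefore have $V_r\le-c_1$ within distance $1$ of $Z$, and $f'(V)\le-\mu$ off $Z$. Moreover, $V_{ry}\to0$ uniformly as $y\to\infty$.

Write $x=r\theta$, let $\nabla_\theta$ and $\Delta_\theta$ refer to the unit sphere, and set
$$j(y)=\sup_x|\nabla_\theta V(x,y)|,$$
with $j=0$ if $n=1$. Near the interface, our hypothesis gives directly only $|\nabla_\theta V|=o(r)$. We have to gain a full factor of $r$.

\begin{lemma}\label{angular}
We have $j(y)\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $n\ge2$. The functions $J_{il}=(x_i\partial_l-x_l\partial_i)V$ solve $LJ+f'(V)J=0$, and
$$|\nabla_\theta V|^2=\sum_{i<l}J_{il}^2,\qquad\Delta_\theta V=\sum_{i<l}(x_i\partial_l-x_l\partial_i)J_{il}.$$
By Lemma \ref{decay}, $\nabla V$ decays exponentially with the distance from $Z$. So the supremum in $j$ is attained, $j$ is continuous, and $j(y)\le Cy$ for $y\ge1$.

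\emph{Step 1: Choice of scales.} Suppose that $j(Y_k)\ge j_0>0$ with $Y_k\to\infty$. Let $y_k$ maximize $j(y)\min\{y/Y_k,Y_k/y\}^2$ over $y\ge1$. Then
$$y_k\to\infty,\qquad j_k:=j(y_k)\ge j_0,\qquad j\le4j_k\ \text{ on }[y_k/2,2y_k].$$
Interior estimates for $J_{il}$ give
\begin{equation}\label{J}
|\nabla_\theta V_r|\le Cj_k,\qquad|\Delta_\theta V|\le Crj_k\qquad\text{for }|y-y_k|\le y_k/4 .
\end{equation}
Let $j_k$ be attained at $X_k=(x_k,y_k)$. By Lemma \ref{decay}, applied to $|J_{il}|$, the points $X_k$ stay at bounded distance from $Z$. So $r_k:=|x_k|=\gamma(y_k)+O(1)\asymp\sqrt{y_k}$. Rotate coordinates so that $x_k=r_ke_n$ and
$$\partial_1V(X_k)=K:=j_k/r_k .$$
As $\partial_1U(X_k)=0$, we have $K\to0$. Put
$$\epsilon=K+\sup_{y\ge y_k/2}|V-U|,\qquad d=\sqrt\epsilon/K .$$
These numbers depend on $k$, and all limits below are taken as $k\to\infty$. We have
\begin{equation}\label{scales}
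\epsilon\to0,\quad d\to\infty,\quad Kd\to0,\quad\frac d{r_k}=\frac{\sqrt\epsilon}{j_k}\to0,\quad\frac{j_0}{r_k^2}\le\frac K{r_k}=o(d^{-2}).
\end{equation}

On $\{|r-r_k|\le r_k/2,\ |y-y_k|\le y_k/4\}$, differentiating the equation gives
$$LV_r+f'(V)V_r=(n-1)r^{-2}V_r+2r^{-3}\Delta_\theta V=O(K/r_k).$$
Points with $V_r>0$ lie off $Z$. So Lemma \ref{decay} applies to $V_r-CK/r_k$ on balls of radius $r_k/4$ and yields
\begin{equation}\label{Vr}
V_r\le o(d^{-2})\quad\text{for }|r-r_k|\le r_k/4,\ |y-y_k|\le y_k/8 .
\end{equation}
Let $\tilde V$ be the reflection of $V$ in $\{x_1=0\}$. It satisfies the same estimates as $V$, and $|V-\tilde V|\le2\epsilon$ for $y\ge y_k/2$.

\emph{Step 2: A barrier.} On $\{x_n>0\}$, introduce
$$z=\frac{r_k}{d}\,\frac{(x_1,\dots,x_{n-1})}{r},\quad\tau=\frac{y-y_k}{d^2},\quad\Theta=|z|^2+\tau^2+\frac{(r-r_k)^2}{d^2}.$$
Let $D=\{\Theta<1,\ x_1>0,\ x_n>0\}$. For large $k$, its unit neighbourhood lies in the region in \eqref{Vr}. On $D$ we have $\nabla z_i=(e_i+o(1))/d$ and $\nabla^2z_i=o(d^{-2})$. Since $\gamma'\asymp1/r_k$ at these heights,
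\begin{equation}\label{ZD}
|r-r_k|\le C+Cd^2/r_k=o(d)\quad\text{on }Z\cap\overline D .
\end{equation}
The function $h=(n+c)z_1(2-z_1)+|z|^2+\tau^2$ satisfies $h\ge|z|^2+\tau^2$ and $\Delta_zh+ch_\tau\le-2$ on $D$. Fix $A>(\Lambda+8)/c_1$. For $\lambda\in[0,1]$ define
\begin{gather*}
\xi=A\epsilon(h+\lambda),\qquad\sigma=\epsilon/d^2,\qquad E=A'\epsilon\,e^{\kappa'd(\Theta-1)},\\
B_\lambda=\tilde V(r-\xi,\theta,y)+\sigma+E .
\end{gather*}
Note that $\xi$ does not depend on $r$, and that $-C\sigma\le L\xi\le-A\sigma$. As $|\nabla\Theta|\le C/d$ and $|L\Theta|\le C/d^2$, we can fix $\kappa'>0$ so that $LE\le\mu E$. We fix $A'$ so large that $B_\lambda>V$ where $\Theta=1$. Where $x_1=0$ we have $V=\tilde V$, and \eqref{Vr} gives $B_\lambda-V\ge\sigma-o(\sigma)>0$. Thus $B_\lambda>V$ on $\partial D$.

With $\tilde V$ and its derivatives evaluated at $(r-\xi,\theta,y)$, we compute
\begin{align*}
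-LB_\lambda-f(B_\lambda)={}&\tilde V_r\,L\xi-LE+f(\tilde V)-f(\tilde V+\sigma+E)\\
&-|\nabla\xi|^2\tilde V_{rr}+2\xi_y\tilde V_{ry}+2r^{-2}\nabla_\theta\xi\cdot\nabla_\theta\tilde V_r\\
&+(n-1)\Big(\frac1{r-\xi}-\frac1r\Big)\tilde V_r+\Big(\frac1{(r-\xi)^2}-\frac1{r^2}\Big)\Delta_\theta\tilde V .
\end{align*}
Using \eqref{J}, the last five terms are, in order,
$$O(\epsilon^2/d^2),\quad o(\epsilon/d^2),\quad O(\epsilon K/d),\quad O(\epsilon/r_k^2),\quad O(\epsilon K/r_k).$$
By \eqref{scales}, each of them is $o(\sigma)$. For large $k$ we deduce three facts.
\begin{enumerate}
\item[(a)] On $D\setminus Z$, the values of $V$, $\tilde V$ and $B_\lambda$ lie in the same well. By \eqref{Vr}, $-LB_\lambda-f(B_\lambda)\ge\mu\sigma-o(\sigma)>0$ there.
\item[(b)] On $D\cap Z\cap\{\Theta\le\frac12\}$ we have $E=o(\sigma)$, and so $-LB_\lambda-f(B_\lambda)\ge(c_1A-\Lambda)\sigma-o(\sigma)>0$.
\item[(c)] At points of $\overline D\cap Z$ with $h+\lambda\ge\frac14$, we have $B_\lambda-V\ge c_1A\epsilon/4-2\epsilon>0$. By \eqref{ZD}, this covers all points of $\overline D\cap Z$ with $\Theta\ge\frac12$.
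\end{enumerate}

\emph{Step 3: Comparison.} By (c), $B_1>V$ on $\overline D\cap Z$. Let $\lambda\ge0$ be minimal such that $B_\lambda\ge V$ on this set. By (a), $V-B_\lambda$ has no positive maximum in $D\setminus Z$. Hence $B_\lambda\ge V$ on $\overline D$. If $\lambda>0$, then $B_\lambda$ touches $V$ at a point of $D\cap Z$. There $\Theta<\frac12$ by (c), which contradicts (b). Thus $V\le B_0$ on $D$.

On the intersection of $D$ with the unit ball about $X_k$, we have $\xi+\sigma+E\le C\epsilon/d$ for $\lambda=0$. So $V-\tilde V\le C\epsilon/d$ there. The roles of $V$ and $\tilde V$ can be exchanged, and $V-\tilde V$ is odd in $x_1$. Hence $|V-\tilde V|\le C\epsilon/d$ on the whole unit ball. This difference solves a linear equation with bounded coefficients, so
$$2K=\partial_1(V-\tilde V)(X_k)\le C\epsilon/d=C\sqrt\epsilon\,K .$$
This is false for large $k$.
\end{proof}

\begin{lemma}\label{planes}
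The wave $V$ is rotationally symmetric about the $y$-axis.
\end{lemma}

\begin{proof}
Fix $\lambda_0\in(0,1)$. For $\lambda\ge\lambda_0$ let $H_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and put $w_\lambda(x,y)=V(x,y)-V(x^\lambda,y)$. We first find $Y$, independent of $\lambda$, such that
\begin{equation}\label{far planes}
w_\lambda<0\quad\text{on }H_\lambda\cap Z\cap\{y\ge Y\}.
\end{equation}
Let $r'=|x^\lambda|$. From $r^2-r'^2=2\lambda|x-x^\lambda|$ we get $r-r'\ge\lambda_0|x-x^\lambda|/r>0$. If $r-r'\ge\lambda_0$, then $U(r',y)-U(r,y)\ge2c_1\lambda_0$, and \eqref{far planes} follows from $V-U\to0$. If $r-r'<\lambda_0$, the angle between $x$ and $x^\lambda$ is at most $\pi(r-r')/\lambda_0$; for $n=1$ it is zero. Then
$$w_\lambda\le\big(-c_1+\pi j(y)/\lambda_0\big)(r-r'),$$
and \eqref{far planes} follows from Lemma \ref{angular}.

Enlarge $Y$ so that $|V-U|\le\delta$ for $y\ge Y$. Choose a closed ball $\mathcal K$ containing $\{U\ge-1+\delta,\ y\le Y\}$, outside which $|V-U|\le\delta$. Consider a point of $H_\lambda\setminus\mathcal K$ with $w_\lambda>0$. It is not in $Z$, by \eqref{far planes}. If $U<-1+\delta$ there, then $V(x^\lambda,y)<V(x,y)\le-1+2\delta$. If $U>1-\delta$ there, then $y>Y$ and $V(x,y)>V(x^\lambda,y)\ge U(x^\lambda,y)-\delta\ge1-2\delta$. In both cases $Lw_\lambda\ge\mu w_\lambda$. Applying Lemma \ref{decay} on large balls to $w_\lambda$, extended by zero outside $H_\lambda$, we find that
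$$w_\lambda\le0\text{ on }H_\lambda\cap\mathcal K\quad\text{implies}\quad w_\lambda\le0\text{ on }H_\lambda .$$

Consider the set of $\lambda\ge\lambda_0$ for which $w_\lambda\le0$ on $H_\lambda$. It is closed and contains all large $\lambda$. For $\lambda$ in this set, \eqref{far planes} shows that $w_\lambda\not\equiv0$. By the strong maximum principle and Hopf's lemma, $w_\lambda<0$ in $H_\lambda$ and $\partial_1V<0$ on $\partial H_\lambda$. By compactness, $w_{\lambda'}\le0$ on $H_{\lambda'}\cap\mathcal K$ for $\lambda'$ near $\lambda$. So the set is also open in $[\lambda_0,\infty)$, and it contains $\lambda_0$.

Letting $\lambda_0\downarrow0$ gives $w_0\le0$ on $\{x_1>0\}$. The same holds with $e_1$ replaced by any horizontal unit vector. Hence $V$ is invariant under reflection in every hyperplane that contains the $y$-axis.
\end{proof}

The wave $V$ inherits \eqref{S1} and \eqref{S2} from $U$. Lemmas \ref{planes} and \ref{sym unique} therefore prove Theorem \ref{unique} in case (ii).

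\begin{appendix}
\section{A decay estimate}\label{max sec}

\begin{lemma}\label{decay}
Let $w$ be continuous on $\overline{B_\rho(X_0)}\subset\R^{n+1}$. Suppose that $w$ is $C^2$ and satisfies $Lw\ge\mu w$ on $B_\rho(X_0)\cap\{w>0\}$. Then
$$w(X_0)\le e^{2\kappa(1-\rho)}\sup_{B_\rho(X_0)}w_+ .$$
\end{lemma}

\begin{proof}
By \eqref{kappa}, $\Psi=\exp\big(2\kappa\sqrt{1+|X-X_0|^2}\big)$ satisfies $L\Psi\le\mu\Psi$. So $w-e^{-2\kappa\rho}(\sup w_+)\Psi$ has no positive interior maximum, and it is non-positive on the boundary.
\end{proof}

\section{Existence and planar symmetry}\label{quoted sec}

Apart from standard elliptic and parabolic theory, Theorems \ref{unique} and \ref{stable} rely only on the following result from \cite{CGHNR}.

\begin{theorem}\label{existence}
For every $n\ge1$ and $c>0$ there is a wave $U$ satisfying \eqref{class}. As $y\to\infty$ along $\{U=0\}$, we have $|x|^2/y\to2(n-1)/c$ if $n\ge2$. If $n=1$, then $\cosh(a_1x)/y\to a_2$ for some positive constants $a_1$ and $a_2$.
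\end{theorem}

The next result, from \cite{Gui}, is used only for the corollary in the introduction.

\begin{theorem}\label{gui}
Let $n=1$, $c>0$, and let $V$ be a wave with $V_y>0$ and $V(x,\pm\infty)=\pm1$. After a translation in $x$, $V$ is even in $x$ and decreasing in $|x|$.
\end{theorem}
\end{appendix}

\end{document}
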